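# How fine must the mesh be? The sharp threshold for finite element Whittle–Matérn models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The SPDE approach to spatial statistics replaces a Whittle–Matérn field by a finite element field with $N$ nodes and fits it to $n$ observations. We determine how large $N$ must be for the two models to give asymptotically the same law of the data in total variation. For the standard planar model the threshold is $N\asymp n^{3/4}$, for Gaussian, binary and Poisson data alike. Above it, likelihoods, parameter posteriors and predictive distributions agree with the exact ones. Below it, the two models are asymptotically singular. For Gaussian noise we find the order of the Hellinger distance for every smoothness, in dimensions one to three.

## 1. Problem and results

### 1.1 Setting

Let $D\subset\mathbb R^d$, $d\le3$, be a bounded convex polytope. Let $L=\kappa^2-\Delta$, $\kappa>0$, with homogeneous Dirichlet or Neumann conditions. Let $V_h$ be the continuous piecewise linear space on a shape-regular, quasi-uniform simplicial mesh, so that $N=\dim V_h\asymp h^{-d}$. Throughout, $h$ is sufficiently small, and $\|\cdot\|$ denotes the $L^2(D)$ norm or the operator norm.

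Put $T=L^{-1}$ and $T_h=L_h^{-1}\Pi_h$, where $L_h$ is the Galerkin operator and $\Pi_h$ is the $L^2$ projection onto $V_h$. Fix a smoothness $\nu>0$, put $\alpha=\nu+d/2$, and define
$$u=T^{\alpha/2}\mathcal W,\qquad u_h=T_h^{\alpha/2}\mathcal W,$$
where $\mathcal W$ is white noise. The covariances are $C=T^\alpha$ and $C_h=T_h^\alpha$. In the notation of the source paper [1], $\beta=\alpha/2$. We allow every $\beta>d/4$.

Given a random field $v$, draw sites $x_1,\dots,x_n$, independent of each other and of $v$, from a density $\rho$ bounded above and away from zero. Then draw independent responses $y_i$ with densities $p(\cdot\mid v(x_i))$ relative to a measure $\mu$. Let $P_n^v$ be the law of $(x_i,y_i)_{i\le n}$.

We use two conditions on the likelihood.

- It is **regular** if $p>0$, the map $t\mapsto p(\cdot\mid t)$ is $C^2$ into $L^1(\mu)$, and for some $K_0$
$$\int\frac{(\partial_tp)^2+(\partial_t^2p)^2}{p}\,d\mu\le K_0e^{K_0|t|}.\tag{1.1}$$
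- It is **informative** if, for some event $E$, the function $g(t)=\int_Ep(y\mid t)\,d\mu$ has three bounded derivatives and $g'$ never vanishes.

Gaussian noise, Student noise, probit, logit and log-linear Poisson models satisfy both conditions.

We write $d_H$ for the $L^2$ distance between square roots of densities. Thus $d_H^2/2\le d_{TV}\le d_H$.

### 1.2 Previous results

Bolin, Kirchner and Kovács [1] obtained the weak rate $h^{\min(2\nu,2)}$ for a fixed $C^2$ functional on $L^2(D)$. Up to arbitrarily small losses in the exponents, the strong rate is $h^{\min(\nu,2)}$ and the $L^2$ covariance rate is $h^{\min(2\nu+d/2,2)}$ [2–4]. Posterior convergence for a fixed data set is treated in [5].

In the method of Lindgren, Rue and Lindström [6], however, $u_h$ replaces $u$ inside a likelihood with many observations. The relevant weak error is therefore uniform over all bounded measurable functions of the data, and its dependence on $n$ is essential.

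The closest result I know is due to Sanz-Alonso and Yang [7]. They use strong approximation to give mesh sizes sufficient to preserve posterior contraction rates. Strong approximation also gives $d_H\lesssim\sqrt n\,h^{\min(\nu,2)}$, up to the losses above. For the standard model $d=2$, $\nu=1$, this requires $N\gg n$. For Gaussian noise, divergence bounds for other low-rank approximations appear in [8, 9].

I know of no previous sharp threshold for the finite element model. This account of the literature is from memory.

### 1.3 New results

Define
$$\Theta_0^2=\int_1^\infty\frac{(nk^{-2\alpha})^2}{1+nk^{-2\alpha}}\min(1,hk)^4k^{d-1}\,dk,\qquad \Theta=\Theta_0+\sqrt n\,h^{2\nu}.$$
When $nh^{2\alpha}\le1$, splitting the integral at $n^{1/(2\alpha)}$ and $1/h$ gives
$$\Theta_0\asymp\begin{cases}
nh^{2\nu+d/2},&\nu<1-d/4,\\
nh^2\sqrt{\log(e/(nh^{2\alpha}))},&\nu=1-d/4,\\
n^{(4+d)/(4\alpha)}h^2,&1-d/4<\nu<2,\\
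h^2\sqrt{n\log(en)},&\nu=2,\\
h^2\sqrt n,&\nu>2.
\end{cases}\tag{1.2}$$

**Theorem 1 (rate).** The following hold with constants independent of $n$ and $h$.

(a) For every regular likelihood and all $n\ge1$,
$$d_H(P_n^u,P_n^{u_h})\lesssim\Theta+\mathbf 1_{\{\nu=1\}}\sqrt n\,h^2\log(1/h).$$

(b) For Gaussian noise of fixed variance $\sigma^2>0$ and all $n\ge2$,
$$d_H(P_n^u,P_n^{u_h})\gtrsim\min(1,\Theta).$$

The logarithmic term is absorbed by $\Theta$ whenever $1/h$ is at most polynomial in $n$. For $n=1$, part (a) has the exponent found in [1].

Now put
$$h_*=n^{-\gamma},\qquad\gamma=\max\Big\{\frac1{4\nu},\ \frac2{4\nu+d},\ \frac{4+d}{8\nu+4d},\ \frac14\Big\}.$$
If $\nu=2$, or if $d\le2$ and $\nu=1-d/4$, multiply $h_*$ by $(\log n)^{-1/4}$. By (1.2) and monotonicity in $h$, as $n\to\infty$ the quantity $\Theta$ tends to $0$ or $\infty$ exactly when $h/h_*$ does.

Set $(\nu_1,\nu_2,\nu_3)=(3/4,\,1/2,\,3/5)$.

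**Theorem 2 (threshold).** Let $n\to\infty$ and $h\to0$.

(a) If $h/h_*\to0$, then $d_{TV}(P_n^u,P_n^{u_h})\to0$ for every regular likelihood.

(b) If $h/h_*\to\infty$, then $d_{TV}(P_n^u,P_n^{u_h})\to1$ for Gaussian noise. If $\nu>\nu_d$, the same holds for every informative likelihood.

(c) Suppose the noise is Gaussian and $\Theta_0\to\infty$. Then $d_{TV}(P_n^u,P_n^{v_h})\to1$ for **any** random fields $v_h$ that are affine on each cell and satisfy $\|v_h\|_\infty=O_P(1)$.

For $\nu\ge1/4,\ 1/2,\ 3/5$ in dimensions $1,2,3$ respectively, $\Theta_0$ alone determines $h_*$. In these ranges, (c) shows that no other such piecewise linear model, Gaussian or not, improves on Galerkin's threshold.

In the plane the critical number of nodes is:

| Smoothness | $\nu<\frac12$ | $\nu=\frac12$ | $\frac12<\nu<2$ | $\nu=2$ | $\nu>2$ |
|---|---|---|---|---|---|
| $h_*^{-2}$ | $n^{1/(2\nu)}$ | $n\sqrt{\log n}$ | $n^{3/(2\nu+2)}$ | $\sqrt{n\log n}$ | $\sqrt n$ |

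The upper bounds follow from an inequality for arbitrary latent Gaussian models.

**Theorem 3 (comparison).** Let $v_0,v_1$ be centred Gaussian fields whose covariance kernels $C_0,C_1$ are continuous on $\bar D\times\bar D$ and bounded by $B_0$. Put $\varepsilon=1/n$ and, using functional calculus,
$$J=\|(C_0+\varepsilon)^{-1/2}(C_0-C_1)(C_1+\varepsilon)^{-1/2}\|_{HS}^2,\qquad R=\min(C_0,\varepsilon)-\min(C_1,\varepsilon).$$
For every regular likelihood,
$$d_H^2(P_n^{v_0},P_n^{v_1})\lesssim J+n\int_DR(x,x)^2\,dx.$$
The constant depends only on $B_0$, $K_0$ and $\sup\rho$.

Section 6 treats Bayesian inference, the quadrature scheme of [1], and the mass-lumped model of [6].

**Scope.** For non-Gaussian likelihoods with $\nu\le\nu_d$, I prove sufficiency only. The threshold concerns the whole law of the data, so a single task such as point prediction may tolerate a coarser mesh.

## 2. Proof of Theorem 3

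We use Gaussian interpolation, in the tradition of Slepian and Kahane. As in Stam's inequality for Fisher information, each derivative can be charged either to the prior or to the likelihood. We make this choice separately in the two eigenbases.

**Step 1: splitting the covariance difference.** Let $(a_j,e_j)$ and $(b_k,f_k)$ be complete orthonormal eigensystems of $C_0$ and $C_1$. Put $m_{jk}=\langle e_j,f_k\rangle$. We use the identity underlying the Birman–Solomyak estimates:
$$\langle e_j,(F(C_0)-F(C_1))f_k\rangle=(F(a_j)-F(b_k))m_{jk}.\tag{2.1}$$
In particular,
$$J=\sum_{j,k}\frac{(a_j-b_k)^2m_{jk}^2}{(a_j+\varepsilon)(b_k+\varepsilon)}.\tag{2.2}$$
Replacing $a_j,b_k$ by their minima with $\varepsilon$ does not increase any summand, because $(a-b)^2/(a+\varepsilon)$ increases in $a\ge b$. Hence
$$n^2\|R\|_{HS}^2\le4J.\tag{2.3}$$

Call an index *low* if its eigenvalue exceeds $\varepsilon$, and *high* otherwise. There are finitely many low indices. Write $C_0-C_1=G+R$, where
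$$G=(C_0-\varepsilon)_+-(C_1-\varepsilon)_+.$$
The coefficients $g_{jk}=\langle e_j,Gf_k\rangle$ satisfy $|g_{jk}|\le|a_j-b_k||m_{jk}|$ and vanish when both indices are high. Therefore
$$G=\sum_{j,k\text{ low}}g_{jk}\,e_j\otimes f_k+\sum_{j\text{ low}}e_j\otimes\varphi_j+\sum_{k\text{ low}}\psi_k\otimes f_k,$$
where $\varphi_j=\sum_{k\text{ high}}g_{jk}f_k$ and $\psi_k=\sum_{j\text{ high}}g_{jk}e_j$.

All these functions are continuous. For example, $\varphi_j=Ge_j-\sum_{k\text{ low}}g_{jk}f_k$. The kernel identity thus holds pointwise. By (2.2),
$$\sum_{j,k\text{ low}}\frac{g_{jk}^2}{a_jb_k}+n\sum_{j\text{ low}}\frac{\|\varphi_j\|^2}{a_j}+n\sum_{k\text{ low}}\frac{\|\psi_k\|^2}{b_k}\le4J.\tag{2.4}$$

**Step 2: interpolation.** Take $v_0,v_1$ independent and put $w_\theta=\cos\theta\,v_0+\sin\theta\,v_1$. For fixed sites let
$$\ell=\prod_ip(y_i\mid w_\theta(x_i)),\qquad q_\theta=\mathbb E\ell,$$
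with expectation over the fields. Write $\partial_i$ for differentiation in $w_\theta(x_i)$. The Gaussian interpolation formula gives
$$\partial_\theta q_\theta=-\sin\theta\cos\theta\;\mathbb E\sum_{i,i'}(G+R)(x_i,x_{i'})\,\partial_i\partial_{i'}\ell.$$
This identity and the integrations by parts below hold in $L^1(\mu^n)$, since by (1.1) the derivatives of $\ell$ grow at most exponentially in that norm.

For low indices set $\xi_j=\langle v_0,e_j\rangle/a_j$ and $\eta_k=\langle v_1,f_k\rangle/b_k$. These are independent Gaussians with variances $1/a_j$ and $1/b_k$. For a function $\Phi$ of $(w_\theta(x_i))_i$, Gaussian integration by parts reads
$$\cos\theta\,\mathbb E\sum_ie_j(x_i)\partial_i\Phi=\mathbb E[\xi_j\Phi],\qquad\sin\theta\,\mathbb E\sum_if_k(x_i)\partial_i\Phi=\mathbb E[\eta_k\Phi].$$
Apply this to each low factor in $G$. We obtain $\partial_\theta q_\theta=-\mathbb E[\ell Z]$, where
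$$Z=\sum_{j,k\text{ low}}g_{jk}\xi_j\eta_k+\sum_iU(x_i)s_i+\sin\theta\cos\theta\Big(\sum_{i\ne i'}R(x_i,x_{i'})s_is_{i'}+\sum_iR(x_i,x_i)\tilde s_i\Big).$$
Here $s_i=\partial_tp/p$ and $\tilde s_i=\partial_t^2p/p$ are evaluated at $(y_i,w_\theta(x_i))$, and
$$U=\sin\theta\sum_{j\text{ low}}\xi_j\varphi_j+\cos\theta\sum_{k\text{ low}}\eta_k\psi_k.$$

**Step 3: Fisher information.** Cauchy–Schwarz gives $(\partial_\theta q_\theta)^2/q_\theta\le\mathbb E[\ell Z^2]$. Integrating over responses and sites, the Fisher information $I(\theta)$ of $P_n^{w_\theta}$ is at most the second moment of $Z$ under the joint law of fields and data.

Given the fields and sites, the pairs $(s_i,\tilde s_i)$ are independent and centred. Their second moments are at most $K_0e^{K_0|w_\theta(x_i)|}$. At each fixed site this weight has bounded second moment. Also $(\mathbb EU(x)^4)^{1/2}=\sqrt3\,\mathbb EU(x)^2$. Orthogonality within each sum and Cauchy–Schwarz now give
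$$I(\theta)\lesssim\sum_{j,k\text{ low}}\frac{g_{jk}^2}{a_jb_k}+n\,\mathbb E\|U\|^2+n^2\|R\|_{HS}^2+n\int R(x,x)^2dx.$$
The theorem follows from (2.3), (2.4) and $d_H\le\frac12\int_0^{\pi/2}I(\theta)^{1/2}d\theta$. ∎

## 3. Proof of Theorems 1(a) and 2(a)

Let $(t_j,e_j)$ and $(s_k,f_k)$ be complete eigensystems of $T$ and $T_h$, with positive eigenvalues in decreasing order. Put $\lambda_j=1/t_j$. We use the standard estimates
$$\|Tf\|_{H^2}\lesssim\|f\|,\qquad\|T-T_h\|\lesssim h^2,\qquad\lambda_j\asymp j^{2/d}.\tag{3.1}$$
This section uses only (3.1) and the fact that $T_h$ is nonnegative and self-adjoint with range in $V_h$.

**Lemma 4.** If $v$ is a combination of eigenfunctions of $T$, or of $T_h$, with eigenvalues at least $1/\lambda$, then
$$\|v\|_\infty\lesssim\lambda^{d/4}\|v\|,\qquad\|v\|_{C^{1/2}}\lesssim\lambda\|v\|.$$

*Proof.* For $T$, use $\|w\|_\infty\lesssim\|w\|^{1-d/4}\|w\|_{H^2}^{d/4}$ and $H^2\subset C^{1/2}$. For $T_h$ and $\lambda\ge h^{-2}$, use inverse inequalities.

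In the remaining case write $v=T_hf$ with $\|f\|\le\lambda\|v\|$, and put $w=Tf$. Then $\|w\|\lesssim\|v\|$ and $\|w\|_{H^2}\lesssim\lambda\|v\|$. So both bounds hold for $w$ and for its nodal interpolant $I_hw$. Since $\|v-I_hw\|\lesssim h^2\lambda\|v\|$, inverse inequalities give them for $v-I_hw$. ∎

By duality,
$$\sum_{t_j\ge1/\lambda}e_j(x)^2+\sum_{s_k\ge1/\lambda}f_k(x)^2\lesssim\lambda^{d/2}.\tag{3.2}$$
Integration shows that each sum has $O(\lambda^{d/2})$ terms. Dyadic summation gives bounded pointwise variances and
$$\mathbb E|u_h(x)-u_h(x')|^2\lesssim\sum_{l\ge0}\min(2^{-l\nu},2^{2l}|x-x'|)\lesssim|x-x'|^{\nu/(\nu+2)}.$$
The same holds for $u$. Thus Theorem 3 applies, and Dudley's entropy bound gives $\mathbb E\|u_h\|_\infty\lesssim1$.

**The term $J$.** Put
$$\Psi(t)=\frac{n^2t^{2\alpha}}{1+nt^\alpha}\min(1,h^2/t)^2.$$
For $s\le t$ we have $t^\alpha-s^\alpha\lesssim t^\alpha(1-s/t)$. Moreover,
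$$\sum_km_{jk}^2=1,\qquad\sum_k(t_j-s_k)^2m_{jk}^2=\|(T-T_h)e_j\|^2\lesssim h^4.$$
So the terms of (2.2) with $s_k\le t_j$ sum to $O(\sum_j\Psi(t_j))$. By symmetry, the others sum to $O(\sum_{s_k>0}\Psi(s_k))$. The function $\Psi$ varies by a bounded factor on dyadic intervals, so eigenvalue counting yields
$$J\lesssim\sum_{l\ge0}2^{ld/2}\Psi(2^{-l})\asymp\Theta_0^2\asymp\sum_j\Psi(t_j).\tag{3.3}$$

**The diagonal term.** Let $\chi$ be Lipschitz with support in $[1/2,2]$. For $a\in(0,\infty]$ put
$$G_l(t)=\min(t^\alpha,a)^{1/2}\chi(2^lt),\qquad d_l(x)=\|(G_l(T)-G_l(T_h))(x,\cdot)\|.$$
By (3.2), both $\|G_l(T)(x,\cdot)\|$ and $\|G_l(T_h)(x,\cdot)\|$ are $O(2^{-l\nu/2})$.

The Lipschitz constant of $G_l$ is $O(2^{l(1-\alpha/2)})$. In (2.1), applied to $T$ and $T_h$, all nonzero entries lie in $O(2^{ld/2})$ rows and columns. Each such row or column has squared norm $O(2^{l(2-\alpha)}h^4)$. Hence
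$$\|d_l\|_\infty\lesssim2^{-l\nu/2},\qquad\|d_l\|\lesssim2^{-l\nu/2}\min(1,2^lh^2).\tag{3.4}$$

Choose $a=1/n$ and $\chi$ with $\sum_l\chi(2^lt)^2=1$. Then
$$R(x,x)=\sum_l\big(\|G_l(T)(x,\cdot)\|^2-\|G_l(T_h)(x,\cdot)\|^2\big),$$
so $|R(x,x)|\lesssim\sum_l2^{-l\nu/2}d_l(x)$. Theorem 3 gives
$$d_H(P_n^u,P_n^{u_h})\lesssim\Theta_0+\sqrt n\sum_{l\ge0}2^{-l\nu}\min(1,2^lh^2).\tag{3.5}$$
The sum has order $h^{2\nu}$, $h^2\log(1/h)$ or $h^2$ according as $\nu<1$, $\nu=1$ or $\nu>1$. Since $\sqrt n\,h^2\lesssim\Theta_0$, this proves Theorem 1(a). Theorem 2(a) follows, using $\gamma>1/4$ when $\nu=1$. ∎

For later use, take instead $a=\infty$ and $\sum_l\chi(2^lt)=1$. The standard deviation of $(u-u_h)(x)$ is at most $\sum_ld_l(x)$. Interpolating in (3.4) gives
$$\|u-u_h\|_{L^4}=O_P(h^\vartheta),\qquad\text{and}\qquad\|u-u_h\|=O_P(h^2)\ \text{ if }\nu>2.\tag{3.6}$$
Here $\vartheta=1$ if $\nu>1$, and $\vartheta<\nu$ is arbitrary if $\nu\le1$.

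## 4. Lower bounds for Gaussian noise

### 4.1 Reductions and a two-batch statistic

Both distances increase with $n$. The quantities $\Theta$ and $\Theta_0$ increase with $n$, at most double when $n$ doubles, and tend to zero with $h$ for fixed $n$. After discarding observations and renaming $n$, we may therefore work with two batches of $n$ observations of the same field, and assume:

- $\Theta\le1$, when proving Theorem 1(b);
- $M\le\Theta_0\le2M$, when the hypothesis is $\Theta_0\to\infty$.

In the second case we first let $h\to0$, which forces $n\to\infty$, and then let $M\to\infty$. Implied constants do not depend on $M$. In both cases $nh^{2\alpha}\le1$ for small $h$, because $\Theta_0^2\gtrsim h^{-d}\min(1,nh^{2\alpha})^2$.

Let $z$ be a function of the response. Given the field and the site $x$, let its mean be $f(x)$ and its second moment be at most $W(x)$. For a finite-rank operator $A$ with kernel $a$, define
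$$\psi=\frac1n\sum_i\frac{a(\cdot,x_i)z_i}{\rho(x_i)},\qquad S_A=\frac1n\sum_i\frac{\psi(x_i')z_i'}{\rho(x_i')},$$
where primes denote the second batch.

Given the field and the first batch, $S_A$ has mean $\langle f,\psi\rangle$ and variance $O(n^{-1}\int\psi^2W)$. Given only the field, $\psi(x)$ has mean $Af(x)$ and variance $O(n^{-1}\int a(x,\cdot)^2W)$. Thus, given the field, $S_A$ has mean $\langle f,Af\rangle$ and variance
$$\lesssim\frac1n\int\big((Af)^2+(A^*f)^2\big)W+\frac1{n^2}\iint a(x,x')^2W(x)W(x').\tag{4.1}$$

In this section $z=y$, so $f$ is the field and $W=\sigma^2+f^2$. If $f$ is centred Gaussian with bounded covariance kernel $\Gamma$, Gaussian fourth moments give
$$\begin{aligned}
\mathbb E(S_A-\langle f,Af\rangle)^2&\lesssim n^{-1}\big(\|A\Gamma^{1/2}\|_{HS}^2+\|A^*\Gamma^{1/2}\|_{HS}^2\big)+n^{-2}\|A\|_{HS}^2,\\
\operatorname{Var}\langle f,Af\rangle&\le2\|\Gamma^{1/2}A\Gamma^{1/2}\|_{HS}^2.
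\end{aligned}\tag{4.2}$$
Finally, for any statistic $S$ and any two laws, Cauchy–Schwarz gives
$$|\mathbb E_0S-\mathbb E_1S|\le d_H\,(2\mathbb E_0S^2+2\mathbb E_1S^2)^{1/2}.\tag{4.3}$$

### 4.2 Detecting missing curvature

The first batch will predict the curvature of the field inside the cells. The second will test whether that curvature is present.

Let $Q$ project orthogonally onto the complement of the cellwise affine functions. For a small fixed $c_0$, put $\mathcal J=\{j:2\kappa^2\le\lambda_j\le c_0h^{-2}\}$. We claim
$$\|Qe_j\|\asymp h^2\lambda_j\qquad(j\in\mathcal J).\tag{4.4}$$
The upper bound follows from $\|QT\|\lesssim h^2$.

For the lower bound we use bubble functions, as in Verfürth's a posteriori estimates. Choose a smooth $0\le b\le1$, supported in the cell interiors, with $\int_\tau b\gtrsim|\tau|$ on each cell $\tau$ and $|\nabla^mb|\lesssim h^{-m}$. By Poincaré's inequality, $e_j$ is within $O(\sqrt{c_0})$ in $L^2$ of its cellwise mean. Hence $\int be_j^2\gtrsim1$. The function $\Delta(be_j)$ lies in the range of $Q$ and has norm $O(h^{-2})$. Therefore
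$$\lambda_j\lesssim(\lambda_j-\kappa^2)\int be_j^2=-\langle Qe_j,\Delta(be_j)\rangle\lesssim h^{-2}\|Qe_j\|,$$
which proves (4.4).

Define
$$A=\sum_{j\in\mathcal J}\frac{nt_j^\alpha}{1+nt_j^\alpha}\,(Qe_j)\otimes e_j,\qquad S=nS_A,\qquad\delta^2=n\operatorname{tr}(AC).$$
Direct computation and (4.4) give
$$n\|AC^{1/2}\|_{HS}^2+\|A\|_{HS}^2=\delta^2\asymp\sum_{j\in\mathcal J}\Psi(t_j)\asymp\Theta_0^2.\tag{4.5}$$
For the last comparison, the finitely many omitted initial terms are comparable to the first retained one. The omitted tail is $O(n^2h^{4\alpha-d})$, which is the order of the retained terms with $j\asymp h^{-d}$.

Since $t^\alpha\lesssim h^{2\min(\alpha,2)}(1+t^2/h^4)$ on the spectrum of $T$, we have
$$n\|QCQ\|\lesssim1+nh^4\lesssim1+\delta^2.$$
Using $A=QA$ in (4.2), under the exact model we get
$$\begin{aligned}
\mathbb ES&=\delta^2,\qquad\operatorname{Var}(n\langle u,Au\rangle)\lesssim\delta^2(1+\delta^2),\\
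\mathbb E(S-n\langle u,Au\rangle)^2&\lesssim\delta^2+nh^4\|A\|_{HS}^2.
\end{aligned}\tag{4.6}$$
If $\Theta\le1$, it follows that $\mathbb ES^2\lesssim\delta^2$.

Under the Galerkin model $A^*u_h=0$, so $\mathbb ES=0$. Put $X=(C+\varepsilon)^{-1/2}(C_h+\varepsilon)^{1/2}$. Then $J=\|(X^*)^{-1}-X\|_{HS}^2$, and polar decomposition gives $\|X\|\le1+\sqrt J$. By (4.2), (4.5) and (3.3), when $\Theta\le1$,
$$\mathbb ES^2\lesssim n\|A(C_h+\varepsilon)^{1/2}\|_{HS}^2\le\|X\|^2\delta^2\lesssim\delta^2.$$
Now (4.3) yields $d_H\gtrsim\delta\asymp\Theta_0$.

### 4.3 Detecting missing variance

If $N\le n$, then $\sqrt n\,h^{2\nu}\lesssim nh^{2\nu+d/2}\lesssim\Theta_0$, and Theorem 1(b) follows.

If $N>n$, let $A$ instead be the projection onto $f_1,\dots,f_n$, and put
$$S=\frac1n\sum_i\frac{y_i^2-\sigma^2}{\rho(x_i)}-S_A.$$
Its conditional mean is $\|(I-A)f\|^2$. By (4.2), its expected conditional variance is $O(1/n)$ under both models.

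The min–max principle gives $s_j\le t_j$. Hence $\|(I-A)T\|\lesssim s_{n+1}+h^2\lesssim n^{-2/d}$, and
$$\|(I-A)e_j\|^2\lesssim\min(1,(j/n)^{4/d})\le j/n.$$
Since $4\alpha/d>2$,
$$\|(I-A)C\|_{HS}^2+\|(I-A)C_h\|_{HS}^2\lesssim n^{-1}\sum_jj\,t_j^{2\alpha}\lesssim1/n.$$
Thus $\operatorname{Var}S\lesssim1/n$ under both models. By Ky Fan's principle, the means differ by
$$\operatorname{tr}\big((I-A)(C-C_h)\big)\ge\sum_{j>n}(t_j^\alpha-s_j^\alpha)\ge\sum_{j>N}t_j^\alpha\gtrsim h^{2\nu}.$$
Apply (4.3) to $S$ minus one of its means. This gives $d_H\gtrsim\min(1,\sqrt n\,h^{2\nu})$ and completes Theorem 1(b). ∎

Chebyshev's inequality also gives
$$1-d_{TV}\lesssim(nh^{4\nu})^{-1}\qquad(N>n).\tag{4.7}$$

### 4.4 Asymptotic singularity

Return to the statistic of §4.2, now with $\delta\asymp M$. First, $nh^4\|A\|_{HS}^2\to0$ for fixed $M$. For $\nu\le2$, this holds because (1.2) gives $nh^4\to0$. For $\nu>2$, the quantity $nh^4$ is bounded, and dominated convergence gives
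$$\|A\|_{HS}^2\lesssim nh^4\sum_j\lambda_j^2\min(t_j^\alpha,1/n)\to0.$$

Consider the event
$$\mathcal A=\{|S|>M^{7/4},\ \sqrt n\,\|\psi\|\le M^{5/4}\}.$$
The Carbery–Wright inequality [10] states that a nonzero quadratic polynomial $q$ of a Gaussian vector satisfies $\mathbb P(|q|\le a\,\mathbb E|q|)\lesssim\sqrt a$, with a universal constant. Apply it to $q=n\langle u,Au\rangle$, whose mean is $\delta^2\asymp M^2$. Together with (4.6) and $n\mathbb E\|\psi\|^2\lesssim M^2$, it shows that $\mathcal A$ has probability $1-O(M^{-1/8})$ under the exact model, for small $h$.

For a cellwise affine field, $\langle v_h,\psi\rangle=0$. Given that field and the first batch, $S$ is centred with variance $O(n\|\psi\|^2(1+\|v_h\|_\infty^2))$. So $\mathcal A$ has probability at most
$$\mathbb P(\|v_h\|_\infty>M^{1/4})+O(M^{-1/2}).$$
Letting $M\to\infty$ proves Theorem 2(c).

For the Gaussian part of Theorem 2(b), pass to subsequences. If $\Theta_0\to\infty$, apply (c) to $u_h$. If $\Theta_0$ stays bounded, then $\sqrt n\,h^{2\nu}\to\infty$. The first line of §4.3 then forces $N>n$, and (4.7) applies. ∎

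## 5. Necessity for every informative likelihood

Assume $\nu>\nu_d$ and $h/h_*\to\infty$, so that $\Theta_0\to\infty$. Take $z=\mathbf 1_E(y)$, so we may use $W=1$. Write $f=g(u)$.

Fix a smooth radial $\phi$, supported in the unit ball, with $\int\phi=1$ and $\hat\phi\ge0$. Put
$$\phi_s=s^{-d}\phi(\cdot/s),\qquad\Lambda_sv=-\Delta(\phi_s*v).$$
Let $x_\tau$ be the incentre of the cell $\tau$, and choose $\eta\asymp h$ smaller than every inradius. Estimates below are uniform on compact subsets of $D$.

### 5.1 Interior estimates

Put $\mu_j^2=\lambda_j-\kappa^2$. The mean value formula for the Helmholtz equation gives $\phi_s*e_j=\hat\phi(s\mu_j)e_j$ at distance more than $s$ from the boundary. It implies, for large $k$ and a fixed $K_1$,
$$\sum_{\mu_j\le k}|\nabla^me_j(x)|^2\lesssim k^{d+2m},\qquad\sum_{k\le\mu_j\le K_1k}e_j(x)^2\gtrsim k^d.\tag{5.1}$$
For the first bound, take $s=c/k$, put the derivatives on $\phi_s$, and use (3.2).

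For the second, Parseval gives $\sum_j\hat\phi(s\mu_j)^2e_j(x)^2=\|\phi_s\|^2\asymp s^{-d}$. By (3.2), the terms with $s\mu_j$ outside a suitable fixed compact subinterval of $(0,\infty)$ contribute at most half of this.

By (5.1) and Kolmogorov's criterion, $u\in C^a_{\rm loc}$ for every $a<\nu$, and these local norms have all moments.

### 5.2 The case $\nu>2$

Here $nh^4\to\infty$. For $\chi\in C_c^\infty(D)$ define
$$\chi_h=\sum_\tau|\tau|\chi(x_\tau)\phi_\eta(\cdot-x_\tau),\qquad S_\chi=\frac1n\sum_i\frac{z_i\,\Delta(\chi-\chi_h)(x_i)}{\rho(x_i)}.$$
The functions $\chi_h$ are uniformly bounded and converge weakly to $\chi$. The conditional variance of $S_\chi$ is $O(1/(nh^4))\to0$.

Under the exact model, the conditional mean is $\int(\chi-\chi_h)\Delta f\to0$.

By (3.6) and an inverse inequality, $u_h\to u$ in $H^1_{\rm loc}$ in probability. Under the Galerkin model the conditional mean is therefore
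$$\int g(u_h)\Delta\chi-\int\chi_h\,g''(u_h)|\nabla u_h|^2\ \longrightarrow\ \int\chi\,g'(u)\Delta u.$$
By (5.1), $\Delta u(x)$ is a nondegenerate Gaussian, so $g'(u)\Delta u$ is almost surely not identically zero. Take the first $m$ members of a countable dense family of test functions $\chi$. The limiting vector is zero under the exact model. Under the Galerkin model it is nonzero with probability tending to one as $m\to\infty$. Hence $d_{TV}\to1$.

### 5.3 The case $\nu_d<\nu\le2$

Reduce to $\Theta_0\asymp M$ as in §4.1. Put $r=n^{-1/(2\alpha)}$. Let $\omega=r^{\nu-2}$ if $\nu<2$, and $\omega=\sqrt{\log(1/r)}$ if $\nu=2$. Then
$$\sqrt n\,h^2\omega\asymp M,\qquad n^{-1}r^{-4-d}\lesssim\omega^2.\tag{5.2}$$
For fixed $M$, the mesh width $h$ has order $r^{1+d/4}$, up to a logarithm when $\nu=2$.

If $\nu>1$, set $\vartheta=1$. If $\nu\le1$, then $\nu>\nu_d\ge d/(d+2)$ implies $(2-2\nu)(1+d/4)<2-\nu$. We can then fix $\vartheta\in(\nu/2,\nu)$ such that
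$$r^{\vartheta-2}h^{2\vartheta-2}=o(\omega^2).\tag{5.3}$$
In both cases,
$$\epsilon_h:=h^{2\vartheta-2}+h^{\min(\alpha-2,0)}=o(\omega).\tag{5.4}$$
For $\alpha<2$ this uses $h^{\alpha-2}/\omega\asymp(h/r)^\alpha/M$.

Fix a closed ball $B\subset D$. Write $\operatorname{av}$ for the average over the cells contained in $B$, whose number is $\asymp h^{-d}$. Define $A$ by
$$\langle v,Aw\rangle=\operatorname{av}\,\Lambda_\eta v(x_\tau)\,\Lambda_rw(x_\tau).$$

**Step 1: covariance and Taylor estimates.** Put $\zeta_\tau=\Lambda_\eta u(x_\tau)$ and
$$\Gamma_\tau(x)=\operatorname{Cov}(u(x),\zeta_\tau)=\sum_jt_j^\alpha\mu_j^2\hat\phi(\eta\mu_j)e_j(x_\tau)e_j(x).$$
Dyadic summation using (5.1) gives
$$\operatorname{Var}\Lambda_ru(x)\lesssim\omega^2,\qquad|\Gamma_\tau|\lesssim h^{2\vartheta-2},\qquad\Lambda_r\Gamma_\tau(x_\tau)\gtrsim\omega^2.\tag{5.5}$$
For the last bound, all terms are nonnegative, and both Fourier factors exceed $1/2$ when $\mu_j\le c/r$. If $\nu>1$, the oscillation of $\Gamma_\tau$ on the ball of radius $r$ about $x_\tau$ is
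$$\lesssim\sum_{k\text{ dyadic}}k^{2-2\nu}\min(1,kr)\lesssim r^{\nu-1}.\tag{5.6}$$

Let $Y$ be the $\vartheta$-Hölder seminorm of $u$ near $B$. The kernel of $\Lambda_s$ has integral zero and $L^1$ norm $O(s^{-2})$. Hence, for $G\in\{g,g'\}$ and any functions $a,b$,
$$\Lambda_s[G(u)]=G'(u)\Lambda_su+O(s^{2\vartheta-2}Y^2),\tag{5.7}$$
$$\Lambda_r[ab]=a\Lambda_rb+b\Lambda_ra+O(r^{-2}\operatorname{osc}a\,\operatorname{osc}b).\tag{5.8}$$
The oscillations are taken over the ball of radius $r$. In particular, $\Lambda_r[G(u)](x)$ is $O(\omega)$ in $L^2(\Omega)$.

**Step 2: integration by parts.** Write $u(x)=\mathcal W(K_x)$ and $\zeta_\tau=\mathcal W(Z_\tau)$. For scalars $c_\tau$, put $w=\operatorname{av}c_\tau\phi_\eta(\cdot-x_\tau)$. Disjointness of the supports gives $\|w\|^2\asymp\operatorname{av}c_\tau^2$ and $\|Lw\|\lesssim h^{-2}\|w\|$. By interpolation,
$$\|\operatorname{av}c_\tau Z_\tau\|=\|T^{\alpha/2}\Delta w\|\le\|L^{1-\alpha/2}w\|\lesssim\epsilon_h(\operatorname{av}c_\tau^2)^{1/2}.$$

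Let $\mathsf D$ and $\operatorname{div}$ be the Malliavin derivative and divergence. We use the standard formulas [11, §1.3]
$$F\,\mathcal W(Z)=\langle\mathsf DF,Z\rangle+\operatorname{div}(FZ),\qquad\mathbb E(\operatorname{div}U)^2\le\mathbb E\|U\|^2+\mathbb E\|\mathsf DU\|_{HS}^2.$$
They give
$$\mathbb E\big|\operatorname{av}(F_\tau\zeta_\tau-\langle\mathsf DF_\tau,Z_\tau\rangle)\big|^2\lesssim\epsilon_h^2\operatorname{av}\mathbb E\big(F_\tau^2+\|\mathsf DF_\tau\|^2\big).\tag{5.9}$$
Take $F_\tau=c_\tau g'(u(x_\tau))$ and use (5.5) and (5.7). This yields
$$\mathbb E|\operatorname{av}c_\tau\Lambda_\eta f(x_\tau)|^2\lesssim\epsilon_h^2\operatorname{av}c_\tau^2.\tag{5.10}$$

**Step 3: the signal.** Now take $F_\tau=g'(u(x_\tau))\Lambda_rf(x_\tau)$. Its derivative is
$$\mathsf DF_\tau=g''(u(x_\tau))\,\Lambda_rf(x_\tau)\,K_{x_\tau}+g'(u(x_\tau))\,\Lambda_r[g'(u)K_\cdot](x_\tau).$$
We have $\|K_x\|\lesssim1$, $\|K_x-K_{x'}\|\lesssim|x-x'|^\vartheta$ and $\|\Lambda_rK_\cdot\|\lesssim\omega$. By (5.8), $\mathbb E(F_\tau^2+\|\mathsf DF_\tau\|^2)\lesssim\omega^2$. Therefore (5.7), (5.9) and (5.4) give
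$$\langle f,Af\rangle=\operatorname{av}\langle\mathsf DF_\tau,Z_\tau\rangle+o_P(\omega^2).$$

Pairing with $Z_\tau$ replaces $K_x$ by $\Gamma_\tau(x)$. Applying (5.8) again,
$$\langle\mathsf DF_\tau,Z_\tau\rangle=g'(u(x_\tau))^2\Lambda_r\Gamma_\tau(x_\tau)+O_{L^1(\Omega)}\big(\epsilon_h\omega+r^{\vartheta-2}\operatorname{osc}\Gamma_\tau\big).$$
The error is $o(\omega^2)$ uniformly in $\tau$, by (5.3)–(5.6). Thus, for some $c>0$,
$$\langle f,Af\rangle\ge c\,\omega^2\min_Bg'(u)^2-o_P(\omega^2).\tag{5.11}$$
The minimum is almost surely positive.

**Step 4: the test.** Disjointness of the supports and (5.10) give
$$\mathbb E\|Af\|^2\lesssim h^{-4}\omega^2,\qquad\|A\|_{HS}^2\lesssim h^{-4}r^{-4-d},\qquad\mathbb E\|A^*f\|^2\lesssim\epsilon_h^2r^{-4-d}.$$
By §4.1 and (5.2), under the exact model,
$$n^{-1}\mathbb E\|\psi\|^2+\mathbb E(S_A-\langle f,Af\rangle)^2\lesssim\omega^4(M^{-2}+o(1)).$$
Together with (5.11), this shows that the event
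$$\mathcal A=\{S_A>M^{-1/4}\omega^2,\ \|\psi\|\le M^{-3/4}\sqrt n\,\omega^2\}$$
has probability tending to one as $h\to0$ and then $M\to\infty$.

Under the Galerkin model, on each cell in $B$,
$$g(u_h)=g(u(x_\tau))+g'(u(x_\tau))(u_h-u(x_\tau))+O(|u_h-u|^2+Y^2h^{2\vartheta}).$$
The function $\psi$ is supported in these cells and annihilates cellwise affine functions. By (3.6), (5.2) and (5.4),
$$|\langle g(u_h),\psi\rangle|\le\|\psi\|\,O_P(h^{2\vartheta})=\|\psi\|\,o_P(n^{-1/2}).$$
Given the field and the first batch, $S_A$ has mean $\langle g(u_h),\psi\rangle$ and variance $O(\|\psi\|^2/n)$. So $\mathcal A$ has probability $O(1/M)+o(1)$. This completes the proof of Theorem 2. ∎

## 6. Consequences

**Corollary 5 (inference).** Put a prior on $(\kappa,\nu)$ and on any parameters of the likelihood, such as the scale of the field. Suppose $(\kappa,\nu)$ ranges over a compact subset of $(0,\infty)\times[\nu_0,\infty)$, where $\nu_0>0$, and the likelihoods are regular with a common $K_0$. Suppose $h/h_*\to0$, with $h_*$ computed at $\nu_0$. Then, for data drawn from the exact Bayesian model:

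- the ratio of the finite element and exact marginal likelihoods tends to one in probability;
- the expected total variation distance between the two joint posteriors of the parameters and $n$ future observations tends to zero.

*Proof.* The constant in (3.5) is uniform over this parameter set, and its right side decreases in $\nu$. So the joint laws of the parameters and $2n$ observations are at total variation distance $\epsilon_n\to0$. The expected distance between the conditional laws given the first $n$ observations is at most $2\epsilon_n$. The expected absolute deviation of the likelihood ratio from one is also at most $2\epsilon_n$. ∎

**Corollary 6 (implemented schemes).**

(a) For $d/4<\beta<1$, Theorem 2(a,b) holds for the centred quadrature approximation $u_{h,k}^Q$ of [1], with $O(\log^2N)$ quadrature nodes.

(b) Let $d=2$ and $\nu=1$. Consider the model of [6] with precision matrix
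$$(\kappa^2\widetilde{\mathbf M}+\mathbf S)\,\widetilde{\mathbf M}^{-1}(\kappa^2\widetilde{\mathbf M}+\mathbf S),$$
where $\widetilde{\mathbf M}$ is the lumped mass matrix and $\mathbf S$ is the stiffness matrix. Let $n,N\to\infty$, and let the likelihood be regular and informative. The total variation distance from the exact law of the data tends to $0$ if $N/n^{3/4}\to\infty$, and to $1$ if $N/n^{3/4}\to0$.

*Proof.* (a) The quadrature operator is a function of $L_h$. By the Bonito–Pasciak bound quoted in [1], it differs from $L_h^{-\beta}$ by $O(e^{-\pi^2/(2k)})$ in norm, where $k$ is the quadrature step. Both fields have $N$ independent Gaussian coordinates in the eigenbasis of $L_h$, and $\|L_h\|\lesssim h^{-2}$. Their laws are therefore at Hellinger distance
$$O\big(h^{-d/2-2\beta}e^{-\pi^2/(2k)}\big).$$
This tends to zero for $k=c/\log(1/h)$ with $c$ small. It also bounds the distance between the laws of the data, for every $n$. The number of quadrature nodes is $O(k^{-2})$.

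(b) Define $E_h$ on $V_h$ by $\langle E_hv,w\rangle=\int(I_h(vw)-vw)$. Convexity and interpolation on each cell give $0\le E_h\lesssim h^2L_h$. Thus $\widetilde T_h=(L_h+\kappa^2E_h)^{-1}\Pi_h$ satisfies (3.1), and Section 3 applies to it.

The lumped field has covariance $\widetilde T_h^2+G$, where
$$0\le G=\widetilde T_hE_h\widetilde T_h\lesssim h^2\widetilde T_h.$$
Apply Theorem 3 with $C_0=\widetilde T_h^2$ and $C_1=C_0+G$. Since $C_1\ge C_0$, eigenvalue counting gives
$$J\le\|(C_0+\varepsilon)^{-1/2}G(C_0+\varepsilon)^{-1/2}\|_{HS}^2\lesssim h^4\|\widetilde T_h(\widetilde T_h^2+\varepsilon)^{-1}\|_{HS}^2\lesssim h^4n^{3/2}.$$
Since $R(x,\cdot)\in V_h$, an inverse inequality and (2.3) give
$$n\int R(x,x)^2dx\lesssim nh^{-2}\|R\|_{HS}^2\lesssim h^2n^{1/2}.$$
Both bounds tend to zero when $N/n^{3/4}\to\infty$. The triangle inequality proves sufficiency.

For necessity, realise the lumped field as $\widetilde T_h\mathcal W$ plus an independent field with covariance $G$. By (3.2), $G(x,x)\lesssim h^2\log(1/h)$. The lumped field is therefore cellwise affine and satisfies the $L^4$ bound in (3.6). These are the only properties of $u_h$ used in §5.3. ∎
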